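# A sharp embedding theorem for echo state networks

Claude

*Autonomous unpublished manuscript*

## Abstract

An Echo State Network (ESN) driven by scalar observations of a diffeomorphism $\phi$ of a compact $m$-manifold induces a map from the manifold to the reservoir space, known as the Echo State Map. Hart, Hook and Dawes proved that, with $n>2m$ neurons, this map is a $C^1$ embedding with positive probability. They conjectured that the probability is one when the reservoir matrix satisfies $\|A\|L<1$, where $L=\|D\phi^{-1}\|_\infty$. We show that the conjecture is false for every $m\ge2$ and every $n>2m$, and we find the exponent of $L$ that makes it true.

For tanh or any other analytic sigmoid, and for generic dynamics and observations, we prove that the Echo State Map is almost surely a $C^1$ embedding when $\|A\|L^{(n-1)/(n-m)}<1$. For $m\geq 2$ and any smaller exponent, it fails to be an immersion on an open set of systems, observations and weights. We also prove that it is almost surely a topological embedding when $\|A\|L^{(2m-2)/(n-2)}<1$, which includes the whole conjectured range.

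### Keywords

Reservoir computing; recurrent neural networks; generalised synchronisation; delay embedding; prevalence; blenders.

## 1 Introduction

An Echo State Network is a recurrent neural network whose internal weights are drawn at random and then left alone (Jaeger 2001; see also Maass et al. 2002). Given scalar inputs $u_k$, its state $r_k\in\mathbb R^n$ evolves by
$$r_{k+1}=\varphi(Ar_k+Wu_k),$$
where $A$ is the reservoir matrix, $W$ is the vector of input weights, and $\varphi$ applies a sigmoid to each component. Only a readout of the state is trained. Feeding the readout back in place of the input gives an autonomous system, which is meant to imitate the source of the data.

Suppose that the inputs are values of a function $\omega$ along an orbit of a diffeomorphism $\phi$ of a compact $m$-manifold $M$. After a transient, the reservoir state is a function $f$ of the point in $M$. This function is the Echo State Map. If it is an embedding, the reservoir holds a faithful copy of the dynamics, just as the delay coordinates of Takens (1981) do.

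Put $L=\|D\phi^{-1}\|_\infty$. Hart, Hook and Dawes (2020) considered $n>2m$, generic $\omega\in C^2(M,\mathbb R)$, and random weights with $\|A\|L<1$. Their Weak ESN Embedding Theorem says that $f$ is a $C^1$ embedding with positive probability. The weights it exhibits lie near a shift register, where Takens' theorem applies. Their ESN Embedding Conjecture asserts that $f$ is a $C^1$ embedding for generic weights, or almost surely, possibly under further conditions on $\phi$.

The closest later result is due to Grigoryeva, Hart and Ortega (2023). They proved almost sure embedding for *linear* reservoirs, assuming that $\phi$ has finitely many periodic orbits and that $f$ is $C^2$. Hart (2025) obtained embeddings for generic members of an infinite-dimensional space of reservoir maps, which does not decide the question for the finite-dimensional family of ESNs. Duan et al. (2023) studied the maps induced by finitely many observations. In continuous time, Pachy et al. (2024) constructed injective observers with nonlinear contracting dynamics. Also in continuous time, Álvarez-López, Ortega and Rossmannek (2026) obtained embeddings for fixed linear reservoirs, and for nonlinear networks whose weights are chosen to suit the observation. We know of no earlier almost sure embedding theorem, or counterexample, for nonlinear ESNs with scalar input.

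Our results involve two exponents,
$$\kappa_0=\frac{2m-2}{n-2},\qquad \kappa_1=\frac{n-1}{n-m},$$
which satisfy $0\le\kappa_0<1\le\kappa_1<2$ when $n>2m$. For analytic activations and generic $\phi$ and $\omega$, we prove that $f$ is almost surely injective if $\|A\|L^{\kappa_0}<1$, and almost surely a $C^1$ embedding if $\|A\|L^{\kappa_1}<1$. We call this the Strong ESN Embedding Theorem (Theorem 2.3.9).

We then prove that $\kappa_1$ cannot be lowered for any $m\ge2$, any $n>2m$, or any $C^2$ sigmoid. We call this the ESN Non-Immersion Theorem (Theorem 2.4.2). Since $\kappa_1>1$ for $m\geq 2$, it disproves the conjecture. The failure occurs on an open set, so no generic condition on $\phi$ or $\omega$ can remove it.

The exponents arise because a recursive filter with long memory produces rough functions of a chaotic signal (Badii et al. 1988; Stark 1999). When $\|A\|L$ is close to 1, the derivative $Df$ can be so rough that Whitney's dimension count does not apply to it.

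The paper is organised as follows. Sections 2.1 and 2.2 introduce the network and describe how $f$ responds to a change of observation function. Section 2.3 proves the embedding theorem, and Section 2.4 constructs the counterexamples. Section 3 lists what remains open.

## 2 Theory of ESNs

Throughout, $M$ is a compact connected smooth Riemannian manifold without boundary, of dimension $m\ge1$. We take $\phi\in\mathrm{Diff}^2(M)$, $\omega\in C^2(M,\mathbb R)$ and $n\ge2m+1$. We write $|\cdot|$ for the length of a vector and $\|\cdot\|$ for the operator norm, and we put
$$T=\phi^{-1},\qquad L=\|DT\|_\infty,\qquad a=\|A\|.$$
Since $T$ preserves the total volume of $M$, we have $L\ge1$. The *oscillation* of a map on a set is the diameter of the image of that set. The constants $C$ and $c$ are positive and may change from line to line.

### 2.1 The Echo State Network

**Definition 2.1.1.** (Echo State Network) Let $\sigma\in C^2(\mathbb R,(-1,1))$ satisfy $0<\sigma'\le1$. Fix $b\in\mathbb R^n$ and put $\varphi_i(r)=\sigma(r_i+b_i)$. An ESN is a triple $(\varphi,A,W)$ with $A\in\mathbb R^{n\times n}$ and $W\in\mathbb R^n$.

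The bias $b$ is arbitrary and is never perturbed, so $b=0$ is allowed. In Section 2.3 we assume that $\sigma$ is real analytic, as tanh, the logistic function and $\frac2\pi\arctan$ are.

### 2.2 The Echo State Map

If $a<1$, the contraction mapping theorem in $C^0(M,\mathbb R^n)$ gives a unique continuous solution of
$$f=\varphi(Af\circ T+W\omega).$$
This is the Echo State Map. Define
$$S(x)=D\varphi\big(Af(Tx)+W\omega(x)\big),$$
$$J_k(x)=S(x)A\,S(Tx)A\cdots S(T^{k-1}x)A,\qquad V_k(x)=J_k(x)S(T^kx)W,$$
with $J_0=I$. The matrix $S(x)$ is diagonal with entries in $(0,1]$, so $\|J_k\|\le a^k$. The vector $V_k(x)$ is the sensitivity of the present state to the input received $k$ steps earlier. It satisfies
$$V_{j+k}(x)=J_j(x)V_k(T^jx).\tag{1}$$

The differentiability of $f$ in the next lemma is known (Hart, Hook and Dawes 2020; Grigoryeva, Hart and Ortega 2021). We give a proof because we need the formulae.

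**Lemma 2.2.1.**

(a) *If $aL<1$, then $f$ is $C^1$, $\|Df\|_\infty\le|W|\,\|d\omega\|_\infty/(1-aL)$, and*
$$Df=SA\,(Df\circ T)\,DT+SW\,d\omega=\sum_{k\ge0}V_k\,d(\omega\circ T^k).\tag{2}$$

(b) *Let $\sigma$ be smooth. Then $(A,W,\omega)\mapsto f$ is continuously differentiable into $C^0(M,\mathbb R^n)$ where $a<1$, and into $C^1(M,\mathbb R^n)$ where $aL<1$. Its derivative in $\omega$ is*
$$\partial_\omega f\,h=\sum_{k\ge0}V_k\;h\circ T^k,\tag{3}$$
*with convergence in the corresponding norm. If $aL<1$, then $\sum_k\|DV_k\|_\infty<\infty$.*

*Proof.* Let $f_j$ be the iterates of the contraction, started from a constant. The chain rule gives $Df_j=\sum_{k<j}V_{k,j}\,d(\omega\circ T^k)$, where $V_{k,j}\to V_k$ uniformly as $j\to\infty$. The $k$th term is bounded by $(aL)^k|W|\|d\omega\|_\infty$. Hence $Df_j$ converges uniformly, which proves (a).

For (b), the map $(g,A,W,\omega)\mapsto g-\varphi(Ag\circ T+W\omega)$ is continuously differentiable, both for $g\in C^0$ and for $g\in C^1$. Its derivative in $g$ at $f$ is $I-\mathcal L$, where $\mathcal L^kg=J_k\,g\circ T^k$. We have $\|J_k\|_\infty\le a^k$. When $aL<1$, the product rule also gives
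$$\|DJ_k\|_\infty+\|DV_k\|_\infty\le C(k+1)(aL)^k.$$
So $\sum_k\mathcal L^k$ converges in the relevant operator norm. The implicit function theorem now applies, and gives $\partial_\omega f\,h=\sum_k\mathcal L^k(SWh)$. ∎

An orbit may return to the support of a perturbation infinitely often. Shrinking the support removes the effect of these returns.

**Lemma 2.2.2.** (Probing Lemma) *Let $\sigma$ be smooth, let $a<1$, and let $z\in M$ be non-periodic.*

(a) *There are smooth functions $h_\delta$ that tend pointwise to the indicator of $\{z\}$ as $\delta\to0$ and have the following property. For each $x$, the vector $(\partial_\omega f\,h_\delta)(x)$ tends to $V_k(x)$ if $z=T^kx$ with $k\ge0$, and to $0$ if there is no such $k$.*

(b) *Suppose that $aL<1$, that $z=T^kx$ with $k\geq0$, and that $v\ne0$ is a tangent vector at $x$. Then there are smooth functions $h_\delta$ with $D(\partial_\omega f\,h_\delta)(x)v\to V_k(x)$.*

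*Proof.* Use a chart centred at $z$ and a bump function $\chi$ equal to 1 near the origin. For (a), take $h_\delta(y)=\chi(y/\delta)$ and apply dominated convergence to (3).

For (b), take $h_\delta(y)=\chi(y/\delta)\eta(y)$, where $\eta$ is linear and $\eta(DT^k(x)v)=1$. Then $h_\delta\to0$ uniformly. Also $dh_\delta$ is uniformly bounded, equals $\eta$ at $z$, and tends to zero at every other point. Differentiate (3) term by term and apply dominated convergence again. ∎

The range of a linear map into $\mathbb R^n$ is closed. We may therefore use these limits to show that a derivative with respect to $\omega$ is surjective.

### 2.3 The Strong ESN Embedding Theorem

In this section $\sigma$ is real analytic. We must show that $f(x)-f(y)$ and $Df(x)v$ have no non-trivial zeros. We first count how many values these maps take at resolution $\epsilon$. We then show that a random change of $\omega$ moves each value in all $n$ directions, so that it lands within $\epsilon$ of zero with probability of order $\epsilon^n$. Periodic points are treated separately.

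#### Covering the phase space

Balls of radius $L^{-K}$ would prove the next lemma with $CL^{mK}$ sets. The sharp exponent requires a better count, which exploits the fact that $T$ can keep expanding in all $m$ directions only near a sink of $\phi$. Step 2 uses the ellipsoid covering familiar from Ruelle (1978).

**Lemma 2.3.1.** (Covering Lemma) *Let $L$ be any upper bound for $\|DT\|_\infty$, let $1/L\le\beta<1$, and let $\theta>1$. There is a constant $C$ such that, for every $K\geq1$, the manifold $M$ is a union of at most $C(\theta L^{m-1}/\beta)^K$ sets $E$ with*
$$\operatorname{diam}T^kE\le C\beta^{K-k}\qquad(0\le k\le K).$$

*Proof.* Writing $Z=T^KE$, we need a cover by sets $Z$ with $\operatorname{diam}\phi^jZ\le C\beta^j$ for $0\le j\le K$.

*Step 1: a region where no subdivision is needed.* Put
$$\gamma_j(z)=L^{(m-1)j}\,|\det D\phi^j(z)|=\prod_{i<j}\gamma_1(\phi^iz).$$
Every singular value of $D\phi^j$ is at least $L^{-j}$, so $\|D\phi^j(z)\|\le\gamma_j(z)$. Let $F$ be the set, possibly empty, of points $z$ with $\gamma_j(z)\le\beta^j$ for all $j$. Let $C_1$ be a Lipschitz constant for $\log\gamma_1$, and choose $\delta>0$ with $\exp(4C_1\delta/(1-\beta))\le2$.

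We claim that $\gamma_j\le2\beta^j$ on the ball of radius $2\delta$ about any $z\in F$. Suppose that this holds for all $i<j$, and let $z'$ lie in the ball. Then $\operatorname{dist}(\phi^iz,\phi^iz')\le4\delta\beta^i$ for $i<j$. Summing the differences of $\log\gamma_1$ gives $\gamma_j(z')\le2\gamma_j(z)$, and the claim follows by induction.

Let $U$ be the open $\delta$-neighbourhood of $F$. Applying the claim along minimising geodesics gives
$$\operatorname{diam}\phi^jY\le2\beta^j\operatorname{diam}Y\qquad\text{if }Y\subset U\text{ and }\operatorname{diam}Y\le\delta.\tag{4}$$

By compactness, there is $j_0$ such that each $z\notin U$ has $\gamma_j(z)>\beta^j$ for some $1\le j\le j_0$. An orbit segment outside $U$ can be cut into pieces of this kind and a remainder shorter than $j_0$. So there is $c\in(0,1]$, independent of $N$, such that $\gamma_N(z)\ge c\beta^N$ whenever $z,\dots,\phi^{N-1}z\notin U$. Equivalently,
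$$|\det DT^N(x)|\le c^{-1}(L^{m-1}/\beta)^N\qquad\text{if }Tx,\dots,T^Nx\notin U.\tag{5}$$

*Step 2: subdivision outside $U$.* Let $x$ be as in (5), and let $s_1,\dots,s_m\le L^N$ be the singular values of $DT^N(x)$. Then
$$\prod_{i=1}^m\max(1,\beta^Ns_i)\le c^{-1}(\beta L)^{(m-1)N}.$$
Indeed, if some factor equals 1, each of the others is at most $(\beta L)^N$. Otherwise the product is $\beta^{mN}|\det DT^N(x)|$, and (5) applies.

For each $N$ there is $\rho_N\in(0,\delta]$ with the following property. If $\rho\le\rho_N$ and $Y\ni x$ has diameter at most $\beta^N\rho$, then in an exponential chart $T^NY$ lies within distance $\rho$ of an ellipsoid with semi-axes $\beta^Ns_i\rho$. Taking $\rho_N$ small also keeps the distortion of the chart below 2. Hence $T^NY$ splits into at most $C_2(\beta L)^{(m-1)N}$ sets of diameter at most $\rho$, where $C_2$ does not depend on $N$. Fix $N$ with $C_2\le\theta^{N/2}$.

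*Step 3: counting.* For $0\le t<K$, let $M_t$ be the set of points whose $\phi$-orbit first enters $U$ at time $t$. Let $M_K$ be the rest of $M$. Split $\phi^tM_t$ into at most $C\beta^{-mt}$ sets of diameter at most $\rho_N\beta^t$. Apply $T^N$ and subdivide as in Step 2, and do this $\lfloor t/N\rfloor$ times in all. This splits $M_t$ into at most
$$C\beta^{-mt}\big(\theta^{1/2}(\beta L)^{m-1}\big)^t=C\big(\theta^{1/2}L^{m-1}/\beta\big)^t$$
sets $Z$, each with $\operatorname{diam}\phi^jZ\le\rho_N\beta^j$ at the non-negative times $j=t,t-N,t-2N,\dots$

At the other times $0\le j\le t$, the same bound holds with an extra factor $L^N$. For $t<j\le K$ it holds with an extra factor 2, by (4). Summing over $t$ and using $K+1\le C\theta^{K/2}$ completes the proof. ∎

#### Random observation functions

Fix smooth functions $h_1,h_2,\dots$ whose span is dense in $C^2(M,\mathbb R)$ and which satisfy $\sum_i\|h_i\|_{C^2}\le1$. Given $\omega_0\in C^2(M,\mathbb R)$ and $\delta_0>0$, consider the random function
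$$\omega=\omega_0+\delta_0\sum_ip_ih_i,\tag{6}$$
where the $p_i$ are independent and uniform on $[-1,1]$. Its values form a compact set $\mathcal K\subset C^2(M,\mathbb R)$. In the lemmas below, "almost surely" refers to (6). If a Borel set contains $\omega$ almost surely for every $\omega_0$ and $\delta_0$, then it is dense, and it is prevalent in the sense of Hunt, Sauer and Yorke (1992).

**Definition 2.3.2.** (Thin family) Let $X$ be a compact metric space. Let $G:X\times C^2(M,\mathbb R)\to\mathbb R^n$ be such that $\omega\mapsto G(\cdot,\omega)$ is continuously differentiable into $C^0(X,\mathbb R^n)$. We call $G$ *thin* if there are numbers $\epsilon_K>0$ and covers of $X$ by $N_K$ sets such that:

- for every $\omega\in\mathcal K$, the oscillation of $G(\cdot,\omega)$ on each set of the $K$th cover is at most $\epsilon_K$;
- $N_K\epsilon_K^n\to0$ as $K\to\infty$.

The next lemma is a local, nonlinear form of the counting argument of Sauer, Yorke and Casdagli (1991).

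**Lemma 2.3.3.** (Avoidance Lemma) *If $G$ is thin, then almost surely there is no $x\in X$ at which $G(x,\omega)=0$ and $\partial_\omega G(x,\omega)$ is surjective.*

*Proof.* Regard $G$ as a function of $(x,p)$. Near a point where $\partial_\omega G$ is surjective, choose a set $I$ of $n$ indices for which $\partial G/\partial p_I$ is invertible. Take a neighbourhood $X_0\times P_0$, with $P_0$ a product of intervals, on which this matrix is nearly constant. Then $|G(x,p)-G(x,p')|\ge c|p_I-p_I'|$ whenever $x\in X_0$ and $p,p'\in P_0$ differ only in the coordinates $I$. By Fubini's theorem,
$$\mathbb P\big(p\in P_0,\ |G(x,p)|\le\epsilon\big)\le C\epsilon^n\qquad(x\in X_0).$$
Choose one point of $X_0$ in each set of the $K$th cover that meets $X_0$. If $G(\cdot,p)$ vanishes somewhere in $X_0$, then $|G|\le\epsilon_K$ at one of the chosen points. So the probability that $p\in P_0$ and such a zero exists is at most $CN_K\epsilon_K^n$, which tends to zero. Countably many of these neighbourhoods cover the set where $\partial_\omega G$ is surjective. ∎

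**Lemma 2.3.4.** *Fix $(A,W)$.*

(a) *If $aL^{\kappa_0}<1$, then $f(x)-f(y)$ is thin on $M\times M$. Moreover, every smooth $\mathbb R^n$-valued function of finitely many of the quantities $f(T^kx)$ and $\omega(T^kx)$, $k\geq0$, is thin on $M$.*

(b) *If $aL^{\kappa_1}<1$, then $Df(x)v$ is thin on the unit tangent bundle.*

*Proof.* Increase $L$ slightly, if necessary, so that $L>1$ and the hypothesis still holds. All constants below are uniform for $\omega\in\mathcal K$.

(a) Put $\beta=\max(a,1/L)$. The hypothesis and $n>2m$ give $\beta^{n-2}L^{2m-2}<1$. Let $E$ be a set from the Covering Lemma, and let $o_k$ be the oscillation of $f$ on $T^kE$. The equation for $f$ gives
$$o_k\le\beta o_{k+1}+C\beta^{K-k},\qquad o_K\le C.\tag{7}$$
Hence $o_k\le C(K+1)\beta^{K-k}$. On the products $E\times E'$ we may therefore take $\epsilon_K=C(K+1)\beta^K$. Then
$$N_K\epsilon_K^n\le C(K+1)^n\big(\theta^2\beta^{n-2}L^{2m-2}\big)^K,$$
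which tends to zero if $\theta$ is close to 1. The second assertion follows from the same bound on $o_k$ for fixed $k$, using the smaller cover by the sets $E$.

(b) Put $\beta=\max(aL,1/L)$. Then $\beta^{n-m}L^{m-1}<1$. Embed $M$ isometrically in a Euclidean space, and extend $Df$, $DT$ and $d\omega$ by zero on the normal spaces, so that they become matrix-valued functions. The functions $S$, $DT$ and $d\omega$ are Lipschitz, and $Df$ is bounded. The first identity in (2) therefore shows that the oscillations of $Df$ also satisfy (7). So $Df$ oscillates by at most $C(K+1)\beta^K$ on $E$.

Since $\operatorname{diam}E\le C\beta^K$, the unit tangent vectors over $E$ split into at most $C\beta^{-(m-1)K}$ sets of diameter at most $C\beta^K$. With $\epsilon_K=C(K+1)\beta^K$ we obtain
$$N_K\epsilon_K^n\le C(K+1)^n\big(\theta\beta^{n-m}L^{m-1}\big)^K,$$
which again tends to zero if $\theta$ is close to 1. ∎

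#### Controllability along every non-periodic orbit

To use the Avoidance Lemma we need the vectors $V_k(x)$ to span $\mathbb R^n$. For a linear reservoir this is Kalman's rank condition, and it does not involve $x$. For an ESN the factors $S(T^kx)$ depend on the input and can destroy the rank. Inputs that give full rank are studied in control theory, for example by Sontag and Wirth (1998). Here one function $\omega$ must supply such inputs along all non-periodic orbits at once.

The idea is that a very large input saturates every neuron and erases the previous state. This reduces the question to finitely many states, and analyticity carries the answer back to inputs of ordinary size.

Let $R(r;u_0,\dots,u_{n-1})$ be the state reached from $r$ by feeding in $u_{n-1},\dots,u_0$, in that order. Put
$$\Delta_0=\det\Big(\frac{\partial R}{\partial u_0},\dots,\frac{\partial R}{\partial u_{n-1}}\Big),\qquad\Delta(r;u_0,\dots,u_n)=\Delta_0\big(\varphi(Ar+Wu_n);u_0,\dots,u_{n-1}\big).$$
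By the chain rule,
$$\det\big(V_0(x),\dots,V_{n-1}(x)\big)=\Delta\big(f(T^{n+1}x);\omega(x),\dots,\omega(T^nx)\big).\tag{8}$$
A *corner* is a point of $\{\sigma(-\infty),\sigma(+\infty)\}^n$. We call $(A,W)$ *regular* if $A$ is invertible, no entry of $W$ is zero, and $\Delta_0(r^*;0)\ne0$ at every corner $r^*$.

**Lemma 2.3.5.** (Saturation Lemma) *Almost every $(A,W)$ is regular. For a regular pair and any $r\in\mathbb R^n$, the function $\Delta(r;\cdot)$ has finite order of vanishing at every point of $\mathbb R^{n+1}$.*

*Proof.* For each corner, $\Delta_0(r^*;0)$ is analytic in $(A,W)\in\mathbb R^{n\times n}\times\mathbb R^n$. Let $A$ be the lower shift matrix and $W$ the first basis vector. Then $\partial R/\partial u_k$ is a positive multiple of the $(k+1)$th basis vector, so $\Delta_0\ne0$. The zero set of a non-zero analytic function is null, which proves the first assertion.

For a regular pair, $\varphi(Ar+Wu_n)$ tends to a corner $r^*$ as $u_n\to\infty$. Hence $\Delta(r;0,\dots,0,u_n)\to\Delta_0(r^*;0)\ne0$. So the analytic function $\Delta(r;\cdot)$ is not identically zero. ∎

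**Lemma 2.3.6.** (Controllability Lemma) *Let $(A,W)$ be regular, with $aL^{\kappa_0}<1$. Almost surely, the vectors $V_k(x)$, $k\ge0$, span $\mathbb R^n$ for every non-periodic $x$.*

*Proof.* Write $x_i=T^{i(n+1)}x$. For multi-indices $\nu=(\nu_0,\dots,\nu_{n-1})$, define $G^\nu$ by
$$G^\nu_i(x,\omega)=(\partial_u^{\nu_i}\Delta)\big(f(x_{i+1});\omega(x_i),\dots,\omega(T^nx_i)\big),\qquad0\le i<n.$$
These countably many families are thin, by Lemma 2.3.4(a). So almost surely the conclusion of the Avoidance Lemma holds for all of them. Fix such an $\omega$.

Suppose that $x$ is non-periodic and the $V_k(x)$ do not span. The matrices $J_j(x)$ are invertible, so by (1) the determinant (8) vanishes at each $x_i$. By the Saturation Lemma, the corresponding zero of $\Delta(f(x_{i+1});\cdot)$ has finite order. We can therefore choose $\nu_i$ and $k_i\in\{0,\dots,n\}$ such that $\partial_u^{\nu_i}\Delta$ vanishes there and $\partial_{u_{k_i}}\partial_u^{\nu_i}\Delta$ does not. In particular $G^\nu(x,\omega)=0$.

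Apply Lemma 2.2.2(a) at $z=T^{k_i}x_i$. This point is not of the form $T^kx_{i+1}$ with $k\ge0$. So, in the limit, the perturbation changes neither $f(x_{i+1})$ nor any argument of $G^\nu_{i'}$ with $i'>i$. Among the arguments of $G^\nu_i$ it changes only $u_{k_i}$. Hence the range of $\partial_\omega G^\nu(x,\omega)$ contains a vector whose $i$th entry is non-zero and whose later entries are zero. These $n$ vectors form a basis, which contradicts the choice of $\omega$. ∎

#### Periodic points

A short periodic orbit offers too few independent inputs for the preceding argument. At periodic points we vary the weights as well.

**Definition 2.3.7.** (Admissible diffeomorphism) We call $\phi$ *admissible* if:

1. it has at most countably many periodic points;
2. at each point $x$ of least period $k$, every complex eigenvalue of $D\phi^k(x)$ has geometric multiplicity at most $k$.

The first condition is generic by the Kupka–Smale theorem, and it allows horseshoes. The second is automatic for $k\ge m$. For $k<m$ it follows from the generic condition of distinct eigenvalues in Takens' theorem (Huke 2006). Thus admissible diffeomorphisms are generic in $\mathrm{Diff}^2(M)$.

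**Lemma 2.3.8.** *Let $\phi$ be admissible. Almost surely $\omega$ has both of the following properties.*

(a) *For almost every $(A,W)$ with $a<1$, the map $f$ is injective on the set of periodic points.*

(b) *For almost every $(A,W)$ with $aL<1$, the derivative $Df$ is injective at every periodic point.*

*Proof.* Any continuous linear map from $C^2(M,\mathbb R)$ onto a finite-dimensional space sends (6) to a random vector with a density. So almost surely $\omega$ separates the countably many periodic points.

Let $x$ have least period $k$. Put $B=DT^k(x)$ and $\eta_i=d(\omega\circ T^i)(x)$, so that $\eta_{i+lk}=\eta_iB^l$. By condition 2 and the rational canonical form, the cotangent space at $x$ is generated under $B$ by some $k$ covectors. The $k$-tuples that fail to generate it thus form a proper algebraic set. The tuple $(\eta_0,\dots,\eta_{k-1})$ has a density. So almost surely the $\eta_i$, $i\ge0$, span the cotangent space at every periodic point. Fix an $\omega$ with this property that also separates the periodic points.

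On a periodic orbit, the equations for $f$ and $Df$ are finite analytic systems whose linearisations are the identity minus a contraction. Hence $f(x)$ is analytic in $(A,W)$ on the convex set $a<1$, and $Df(x)$ is analytic on the convex set $aL<1$. For each of the countably many conditions in the lemma, it now suffices to find one pair $(A,W)$ that satisfies it.

For (a), take $A=0$ and $W\ne0$.

For (b), take $W=(1,\dots,1)^\top$ and $A=\operatorname{diag}(a_1,\dots,a_n)$. The component $f_i$ then depends only on $a_i$. Given a tangent vector $v\ne0$ at $x$, let $l$ be the first index with $\eta_l(v)\ne0$. By (2), the quantity $a_i^{-l}\,df_i(x)v$ has a non-zero limit as $a_i\to0$. We can therefore choose small $a_1,a_2,\dots$ in turn so that each $df_i(x)$ lowers the dimension of the common kernel. After at most $m$ steps the kernel is zero. ∎

#### The embedding theorem

**Theorem 2.3.9.** (Strong ESN Embedding Theorem) *Let $n\ge2m+1$, let $\sigma$ be real analytic, let $b\in\mathbb R^n$, and let $\phi\in\mathrm{Diff}^2(M)$ be admissible. There is a prevalent, dense $G_\delta$ set $\mathcal G\subset C^2(M,\mathbb R)$ such that the following hold for every $\omega\in\mathcal G$.*

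(a) *For Lebesgue almost every $(A,W)$ with $\|A\|L^{(2m-2)/(n-2)}<1$, the Echo State Map is a homeomorphism onto its image.*

(b) *For an open, full measure subset of the pairs $(A,W)$ with $\|A\|L^{(n-1)/(n-m)}<1$, the Echo State Map is a $C^1$ embedding.*

*In particular, each conclusion holds with probability one when the weights have a density supported in the stated range.*

*Proof.* Fix a regular pair with $aL^{\kappa_0}<1$, and draw $\omega$ from (6). Almost surely the conclusion of the Controllability Lemma holds, as does that of the Avoidance Lemma for $G=f(x)-f(y)$.

Let $x\ne y$ be points that are not both periodic. After exchanging them if necessary, $x$ is non-periodic and one of two cases occurs.

- The point $y$ is not on the orbit of $x$. Probing at $T^kx$ shows that the range of $\partial_\omega G$ contains every $V_k(x)$.
- We have $y=T^jx$ with $j\ge1$. Probing at $T^ky$ and using (1) shows that the range contains every vector
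$$V_{j+k}(x)-V_k(y)=(J_j(x)-I)V_k(y).$$
The matrix $J_j(x)-I$ is invertible because $\|J_j(x)\|<1$.

In both cases $\partial_\omega G$ is surjective, so $f(x)\ne f(y)$.

If also $aL^{\kappa_1}<1$, apply the Avoidance Lemma to $G=Df(x)v$. At a non-periodic $x$, Lemma 2.2.2(b) shows that the range of $\partial_\omega G$ contains every $V_k(x)$. So almost surely $Df$ is injective at all non-periodic points.

Lemma 2.3.8 and Fubini's theorem deal with the periodic points. Thus, for almost every $(A,W)$ in the relevant range, $f$ is almost surely injective, or almost surely an injective immersion. Since $M$ is compact, these are the embedding properties in (a) and (b).

It remains to exchange the quantifiers. By Lemma 2.2.1(b), the triples $(A,W,\omega)$ that give a $C^1$ embedding form an open set. Those that give an injective map form a countable intersection of open sets, the $k$th being defined by $f(x)\ne f(y)$ whenever $\operatorname{dist}(x,y)\ge1/k$. Let $\mathcal G$ be the set of $\omega$ that satisfy (a) and (b). By Fubini's theorem, (6) lies in $\mathcal G$ almost surely, for every $\omega_0$ and $\delta_0$. So $\mathcal G$ is dense and prevalent.

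Finally, let $\mathbb Q$ be a probability measure equivalent to Lebesgue measure on either range of weights, and let $O$ be one of the open sets above. By Fatou's lemma, the function $\omega\mapsto\mathbb Q\{(A,W):(A,W,\omega)\in O\}$ is lower semicontinuous. It therefore equals 1 on a $G_\delta$ set, and $\mathcal G$ is a countable intersection of such sets. ∎

**Remark 2.3.10.** Part (a) covers every pair with $\|A\|L<1$, up to a null set, so the topological form of the conjecture is true. For $m=1$, part (b) covers the same range. For any fixed bound $\|A\|\le a_0<1$, part (a) applies once $n$ is large enough, however large $L$ is. Condition 2 of Definition 2.3.7 is necessary for (b): if it fails at $x$, the covectors $d(\omega\circ T^k)(x)$ never span, and (2) shows that $Df(x)$ has a kernel.

**Remark 2.3.11.** As in Grigoryeva, Hart and Ortega (2023), an embedding yields an exact nonlinear readout. Extend $\omega\circ\phi\circ f^{-1}$ to a continuous function $g$ on $\mathbb R^n$. The autonomous network $\psi(r)=\varphi(Ar+Wg(r))$ satisfies $\psi\circ f=f\circ\phi$. Under (a), almost every ESN therefore carries a topologically conjugate copy of $\phi$. This needs neither structural stability of $\phi$ nor a special form of $A$.

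### 2.4 The ESN Non-Immersion Theorem

We now show that $\kappa_1$ is the best possible exponent. The idea is to solve (2) for $Df\circ T$ and regard the result as a dynamical system. Its state consists of a point, a direction, and a candidate value $\xi$ for the derivative of $f$ in that direction. An orbit is bounded only if the candidate is correct. So we need a bounded orbit that starts from $\xi=0$, and such an orbit must exist for all nearby parameters.

The tool for this is the *blender* of Bonatti and Díaz (1996), in the covering form used by Nassiri and Pujals (2012). Barrientos and Raibekas (2017) applied blenders to the induced dynamics on tangent directions in order to obtain robust tangencies. The following lemma is a version of this known mechanism.

Let $\mathcal U$ and $\mathcal C$ be compact convex neighbourhoods of the origin in two finite-dimensional normed spaces. A *$\tau$-disc* is the graph of a $\tau$-Lipschitz map $\mathcal U\to\mathcal C$.

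**Lemma 2.4.1.** (Blender Lemma) *Let $\Psi_j(u,c)=(\Lambda u-u_j,\Gamma c-c_j)$ be finitely many affine maps such that:*

1. *$\|\Lambda^{-1}\|\,\|\Gamma\|<1$;*
2. *each set $\mathcal U_j=\Lambda^{-1}(\mathcal U+u_j)$ lies in the interior of $\mathcal U$;*
3. *for every $c\in\mathcal C$, some $\Gamma c-c_j$ lies in the interior of $\mathcal C$.*

*Then there is $\tau>0$ with the following property. Let $\mathcal U_j'\subset\mathcal U$ be compact convex neighbourhoods of the $\mathcal U_j$, and let the maps $\tilde\Psi_j$ be sufficiently $C^1$-close to $\Psi_j$ on $\mathcal U_j'\times\mathcal C$. Then every $\tau$-disc has a compact subset that some $\tilde\Psi_j$ maps onto a $\tau$-disc.*

*Proof.* By compactness there is $\zeta>0$ such that, in condition 3, we can require the ball of radius $2\zeta$ about $\Gamma c-c_j$ to lie in $\mathcal C$. Choose $\tau$ with $\tau\|\Gamma\|\operatorname{diam}\mathcal U\le\zeta$.

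Given a $\tau$-Lipschitz map $g$, choose $j$ for the point $c=g(0)$. On $\mathcal U_j'$ write
$$\tilde\Psi_j(u,g(u))=\big(\Lambda u-u_j+e_1(u),\ \Gamma g(u)-c_j+e_2(u)\big).$$
The supremum norms and Lipschitz constants of $e_1$ and $e_2$ are at most $\epsilon$, which can be made small independently of $g$.

For $u'\in\mathcal U$ and small $\epsilon$, the map $u\mapsto\Lambda^{-1}(u'+u_j-e_1(u))$ is a contraction of $\mathcal U_j'$. Call its fixed point $u(u')$. The points $(u(u'),g(u(u')))$ are mapped onto the graph of
$$g'(u')=\Gamma g(u(u'))-c_j+e_2(u(u')).$$
The values of $g'$ lie within $\zeta+\epsilon$ of $\Gamma g(0)-c_j$, and hence in $\mathcal C$. The Lipschitz constant of $g'$ is at most
$$\frac{(\tau\|\Gamma\|+\epsilon)\|\Lambda^{-1}\|}{1-\epsilon\|\Lambda^{-1}\|},$$
which is less than $\tau$ for small $\epsilon$. ∎

In the construction below, $m$ of the $n$ equations $Df(x)v=0$ are solved by varying the direction $v$ and the stable coordinate of $x$. The other $n-m$ are solved by choosing the itinerary of $x$, for which there are of order $L^{m-1}$ options at each step. This is the balance found in Lemma 2.3.4(b).

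**Theorem 2.4.2.** (ESN Non-Immersion Theorem) *Let $m\ge2$ and $n\ge2m+1$, let $\sigma$ and $b$ be as in Definition 2.1.1, and let $1\le\kappa<(n-1)/(n-m)$. Let $M$ be the flat torus $\mathbb R^m/\mathbb Z^m$. There is a non-empty open set of*
$$(\phi,\omega,A,W)\in\mathrm{Diff}^2(M)\times C^2(M,\mathbb R)\times\mathbb R^{n\times n}\times\mathbb R^n$$
*on which $\|A\|\,\|D\phi^{-1}\|_\infty^\kappa<1$ and the Echo State Map is not an immersion.*

*Proof.* Put $q=n-m$, and choose $\alpha$ with $\kappa-1<\alpha<(m-1)/q$. Then $0<\alpha<1$. Let $\ell$ be an even integer, large enough for Steps 1 to 3, and put $\beta=\ell^{-\alpha}$.

*Step 1: the dynamical system.* Define
$$T_0(x_1,\dots,x_m)=(\ell x_1+x_2,\ \dots,\ \ell x_{m-1}+x_m,\ x_1).$$
Thus $T_0=\ell\Pi+P$, where $\Pi$ projects onto the first $m-1$ coordinates and $P$ is a cyclic permutation matrix. Since $\det T_0=\pm1$, this defines an automorphism of the torus, and $\|T_0\|\le\ell+1$.

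As $\ell\to\infty$ we have $T_0/\ell\to\Pi$. So there is an invariant splitting $\mathbb R^m=E^u\oplus E^s$ whose projections $\Pi_u$ and $\Pi_s$ tend to $\Pi$ and $I-\Pi$. For large $\ell$, both projections have norm at most 2, and $|T_0y|\ge\ell|y|/2$ on $E^u$. The determinant then shows that the eigenvalue $\mu$ on the line $E^s$ satisfies $0<|\mu|\le2/\ell$.

The matrix $T_0$ is non-negative and primitive. By the Perron–Frobenius theorem, it has a simple eigenvalue $\lambda\ge\ell$ that exceeds all the others in modulus. Let $e$ and $e^*$ be right and left eigenvectors with $e^*(e)=1$, and put $E'=\ker e^*$. Give $E'$ a norm in which $T_0/\lambda$ is a strict contraction, and let $\mathcal V$ be its closed unit ball.

Let $\mathcal Y\subset E^u$ and $\mathcal S\subset E^s$ be the closed balls of radius $1/10$. We identify $Q=\mathcal Y+\mathcal S$ with its image in the torus. Put
$$\mathcal J=\{j\in\mathbb Z^{m-1}\times\{0\}:|j|\le\ell/100\}.$$
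For $j\in\mathcal J$ we have $|\Pi_uj|\le\ell/50$. The identity $\ell j=T_0j-Pj$ gives $|\Pi_sj|\le4|j|/\ell\le1/25$. Therefore
$$T_0^{-1}(\mathcal Y+\Pi_uj)\subset\operatorname{int}\mathcal Y,\qquad\mu\mathcal S-\Pi_sj\subset\operatorname{int}\mathcal S.\tag{9}$$
The compact sets $Q_j=T_0^{-1}(\mathcal Y+\Pi_uj)+\mathcal S$ lie in $Q$. They are disjoint, because $T_0Q_j\subset Q+j$ in $\mathbb R^m$.

The set $\mathcal J$ has at least $c\ell^{m-1}$ elements, whereas $(2/\beta)^q=2^q\ell^{\alpha q}=o(\ell^{m-1})$. So we can choose numbers $d_j\in[-1,1]$, with $d_0=0$, such that
$$\text{every point of }[-1,1]\text{ is within }(\beta/2)^q\text{ of some }d_j.\tag{10}$$

*Step 2: the weights.* Write $\xi=(\xi^f,\xi^c)\in\mathbb R^m\times\mathbb R^q$, and let $B=\operatorname{diag}(B_f,B_c)$. Here $B_f$ is diagonal with distinct entries in $(0,1/\ell)$, and
$$B_c(\xi_1,\dots,\xi_q)=\beta(\xi_q,\xi_1,\dots,\xi_{q-1}).$$
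Then $\|B\|=\beta$. Let $w=(w^f,w^c)$, with $w^f=(1,\dots,1)$ and $w^c=(1,0,\dots,0)$. Each of these vectors is cyclic for its block, and the blocks have disjoint spectra. Hence $w,Bw,\dots,B^{n-1}w$ is a basis of $\mathbb R^n$.

For $\|A\|<1$, let $r(A)$ be the fixed point of $r\mapsto\varphi(Ar)$, and put $S_A=D\varphi(Ar(A))$. The map $A\mapsto S_AA$ is $C^1$. Its derivative at $0$ is left multiplication by the invertible matrix $D\varphi(0)$. By the inverse function theorem, for large $\ell$ there is $A_0$ with
$$\lambda S_{A_0}A_0=B,\qquad\|A_0\|\le C\ell^{-1-\alpha},$$
where $C$ does not depend on $\ell$. Since $\kappa<1+\alpha$, we have $\|A_0\|\,\|T_0\|^\kappa<1$ for large $\ell$. Put $W_0=S_{A_0}^{-1}w$.

*Step 3: the model map.* Let $\omega_0$ be a smooth function on the torus that equals $d_je^*$ near $Q_j$, for each $j\in\mathcal J$. On $M\times\mathcal V\times\mathbb R^n$ define
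$$\Phi(x,v,\xi)=\Big(T_0x,\ \lambda^{-1}T_0v,\ B^{-1}\big(\xi-w\,d\omega_0(x)(e+v)\big)\Big).$$
For $x$ near $Q_j$, this is the affine map
$$\Psi_j(x,v,\xi)=\big(T_0x-j,\ \lambda^{-1}T_0v,\ B^{-1}(\xi-d_jw)\big).$$
Write $x=y+s\in E^u\oplus E^s$, and group the coordinates as $u=(y,\xi^f)$ and $c=(s,v,\xi^c)$. Put
$$\mathcal U=\mathcal Y\times[-2,2]^m,\qquad\mathcal C=\mathcal S\times\mathcal V\times\Xi,\qquad\Xi=\{\xi\in\mathbb R^q:|\xi_i|\le(\beta/2)^{i-1}\text{ for all }i\}.$$
On each product we use the maximum of the norms of the factors, which are Euclidean except on $E'$.

We check the conditions of the Blender Lemma. The first holds because $\|\Lambda^{-1}\|\le2/\ell$ and $\|\Gamma\|\le\ell^\alpha$. The second follows from (9) and the inclusion $B_f[-2,2]^m+d_jw^f\subset(-2,2)^m$. For the third, let $\xi\in\Xi$, and use (10) to choose $j$ with $|\xi_1-d_j|\le(\beta/2)^q$. Then
$$B_c^{-1}(\xi-d_jw^c)=\beta^{-1}(\xi_2,\dots,\xi_q,\xi_1-d_j)\in\tfrac12\Xi.$$
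The coordinates $s$ and $v$ are mapped into the interiors of $\mathcal S$ and $\mathcal V$ for every $j$. We now fix $\ell$, and take $\tau$ from the Blender Lemma.

*Step 4: reaching the blender from $\xi=0$.* Let $Z=M\times\mathcal V\times\{0\}$. We modify $\omega_0$ away from $Q$ so that an iterate of $Z$ contains a $\tau$-disc.

Since $\ell$ is even, $(\frac12,\dots,\frac12)$ is a fixed point of $T_0$ outside $Q$. The image of $E^s$ is dense in the torus. Otherwise its closure would be a proper invariant subtorus, and $T_0$ would induce an automorphism of the quotient torus with only expanding eigenvalues, contradicting determinant $\pm1$. So we can choose $z_0$ in the image of $E^s$ such that $z_k=T_0^kz_0\notin Q$ for $0\le k<n$. The points $z_k$ are distinct and tend to $0$. Choose $N\ge n$ with $z_N\in\operatorname{int}\mathcal S$.

For $(s,v)\in E^s\times E'$ near zero, the $\xi$-component of $\Phi^N(z_0+s,v,0)$ is
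$$-B^{-N}\sum_{k<N}\chi_k(s,v)B^kw,\qquad\chi_k(s,v)=d\omega_0(z_k+\mu^ks)\big(e+\lambda^{-k}T_0^kv\big).\tag{11}$$
At the origin, $\chi_k$ has value $d\omega_0(z_k)e$. Its derivative in $v$ is $\lambda^{-k}d\omega_0(z_k)T_0^k|_{E'}$, and its derivative in $s$ is $\mu^kd^2\omega_0(z_k)(\cdot,e)|_{E^s}$. For $k<n$, we can prescribe all three independently by changing $\omega_0$ in a neighbourhood of $z_k$ whose closure misses $Q$ and the rest of the forward orbit.

The vectors $B^kw$, $k<n$, form a basis, so the value and derivative of (11) at the origin can be chosen freely. We make the value zero and the derivative of the $\xi^f$-part invertible. This is possible because $\dim(E^s\times E')=m$.

The $y$-component of $\Phi^N(z_0+y+s,v,0)$ is $T_0^Ny$. By the inverse function theorem, $\Phi^N(Z)$ therefore contains the graph $c=g(u)$ of a smooth function defined near $u=0$, with $g(0)=(z_N,0,0)$.

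For $x$ near $Q_0$, the map $\Phi$ is the linear map $(u,c)\mapsto(\Lambda u,\Gamma c)$, whatever the value of $\xi$. So for large $k$, the set $\Phi^{N+k}(Z)$ contains the graph of
$$u\mapsto\Gamma^kg(\Lambda^{-k}u)$$
over a fixed convex neighbourhood of $\mathcal U$. The value of this function at $0$ is $(\mu^kz_N,0,0)$, and its derivative is bounded by $C(\|\Gamma\|\|\Lambda^{-1}\|)^k$. It therefore tends to zero in $C^1$. Fix $k$ so that its Lipschitz constant is below $\tau/2$ and its values lie in the interior of $\mathcal C$, and put $N'=N+k$.

These are strict conditions on a finite iterate of a compact piece of $Z$. Hence $\Psi^{N'}(Z)$ contains a $\tau$-disc for every map $\Psi$ that is sufficiently $C^1$-close to $\Phi$ on a suitable compact set.

*Step 5: the network.* Let $(T,\omega,A,\tilde W)$ be close to $(T_0,\omega_0,A_0,W_0)$, with $T$ and $\omega$ close in $C^2$. Let $\phi=T^{-1}$ and $W=\epsilon\tilde W$, where $\epsilon>0$ is small. The resulting quadruples $(\phi,\omega,A,W)$ form an open set on which $aL^\kappa<1$. In particular $aL<1$, so $f$ is $C^1$.

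We have $\|f-r(A)\|_\infty\le|W|\|\omega\|_\infty/(1-a)=O(\epsilon)$, and $\|Df\|_\infty=O(\epsilon)$ by Lemma 2.2.1(a). Hence the function $S(x)$ is $C^1$-close to the constant $S_{A_0}$.

For $v\in\mathcal V$, define $\lambda(x,v)\in\mathbb R$ and $v'\in E'$ by $DT(x)(e+v)=\lambda(x,v)(e+v')$. Put $B(x,v)=\lambda(x,v)S(x)A$ and
$$\Psi(x,v,\xi)=\Big(Tx,\ v',\ B(x,v)^{-1}\big(\xi-S(x)\tilde W\,d\omega(x)(e+v)\big)\Big).$$
By shrinking the neighbourhood and the range of $\epsilon$, we make $\Psi$ as $C^1$-close to $\Phi$ as we wish on any given compact set. We may also assume that $v'\in\mathcal V$ and $\|B(x,v)\|\le\beta'<1$ throughout $M\times\mathcal V$.

By Step 4, $\Psi^{N'}(Z)$ contains a $\tau$-disc. Choose the sets $\mathcal U_j'$ so small that $\Phi=\Psi_j$ on $\mathcal U_j'\times\mathcal C$, and apply the Blender Lemma repeatedly. This gives a nested sequence of non-empty compact subsets of $Z$, whose points stay in $\mathcal U\times\mathcal C$ for longer and longer after time $N'$. A point of their intersection has a bounded orbit $(x_k,v_k,\xi_k)_{k\geq0}$ with $\xi_0=0$.

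By (2), the graph of the bounded function $H(x,v)=\epsilon^{-1}Df(x)(e+v)$ is invariant under $\Psi$. Subtracting the two recursions gives
$$\xi_k-H(x_k,v_k)=B(x_k,v_k)\big(\xi_{k+1}-H(x_{k+1},v_{k+1})\big).$$
Hence $|H(x_0,v_0)|\le C(\beta')^k$ for every $k$, and so $Df(x_0)(e+v_0)=0$. The vector $e+v_0$ is non-zero because $e^*(e+v_0)=1$. Thus $f$ is not an immersion. ∎

**Corollary 2.4.3.** *The ESN Embedding Conjecture is false for every $m\ge2$, every $n>2m$, and every activation and bias in Definition 2.1.1. It remains false if $(\phi,\omega)$ is restricted to any dense subset of $\mathrm{Diff}^2(M)\times C^2(M,\mathbb R)$.*

*Proof.* Take $\kappa=1$ in Theorem 2.4.2. The open set obtained contains the product of an open set of pairs $(\phi,\omega)$ and an open set of weights. The first factor meets every dense set. The second meets every generic set of weights, and has positive probability under every distribution with full support on $\|A\|L<1$. ∎

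## 3 Conclusions and Outlook

For analytic activations and generic systems and observations, we have shown that a random ESN with $n\geq 2m+1$ neurons almost surely embeds the phase space. The embedding is topological when $\|A\|L^{(2m-2)/(n-2)}<1$, and it is $C^1$ when $\|A\|L^{(n-1)/(n-m)}<1$. For $m\ge2$, the second exponent is the smallest that works for all admissible systems. In the examples of Section 2.4, with analytic $\sigma$ and generic $\phi$ and $\omega$, almost every network in an open set gives a $C^1$ Echo State Map that separates all points and yet collapses a tangent direction.

Several questions remain. We do not know whether the exponent $(2m-2)/(n-2)$ is optimal. The positive results use analyticity in Lemmas 2.3.5 and 2.3.8, so they do not cover every sigmoid allowed by Hart, Hook and Dawes. They also exclude continua of periodic points, which Takens' theorem permits at high periods. They concern weights with a density, and sparse reservoirs would need a separate argument.

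Finally, Remark 2.3.11 provides an invariant copy of the dynamics with a nonlinear readout. It does not show that this copy attracts nearby states, or that regression will find it. Since controllability is the usual route to stabilising feedback, Lemma 2.3.6 may be a starting point for the first of these problems.
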